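# Marton's inequality for relative entropy: a proof by one coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=e^{-V}$ be a density on a product of $n$ Euclidean spaces. K. Marton proved that if the local specifications of $q$ satisfy logarithmic Sobolev inequalities with constants $\rho_k$, and the mixed second derivatives of $V$ are suitably small, then
$$
D(p\Vert q)\le \frac1\rho\sum_{k=1}^n\rho_k\,\mathbb E\,D\bigl(p^{(k)}(\cdot|\bar Y^{(k)})\,\big\Vert\, Q^{(k)}(\cdot|\bar Y^{(k)})\bigr)
$$
for every probability measure $p=\mathcal L(Y)$, with an explicit $\rho>0$. We give a short proof with the same constant. It uses one sequential coupling, the data processing inequality and the triangle inequality for the Wasserstein distance. No diffusion and no preliminary logarithmic Sobolev inequality for $q$ are needed. The proof also works under weaker hypotheses: transportation-cost inequalities for the local specifications, and a one-sided bound on the mixed derivatives. It builds on the use of triangular transport by F. Ascolani, H. Lavenant and G. Zanella for log-concave densities.

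## 1. Introduction

The purpose of this paper is to simplify the proof of the main theorem of Marton [1], which reduces entropy estimates for a weakly dependent system to estimates for its single blocks.

We begin with the notions involved. A measure and its density are denoted by the same letter.

**Definition.** Let $\mu,\nu$ be probability measures on $\mathbb R^m$. The *relative entropy* $D(\mu\Vert\nu)$ equals $\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $\infty$ otherwise. The *Wasserstein distance* is
$$
W(\mu,\nu)=\inf\bigl(\mathbb E|\xi-\eta|^2\bigr)^{1/2},
$$
where the infimum runs over the couplings $\mathcal L(\xi,\eta)$ of $\mu$ and $\nu$. A coupling that attains it is called *optimal*.

**Definition.** A density $\nu$ satisfies a *logarithmic Sobolev inequality* with constant $\rho$ if
$$
D(\mu\Vert\nu)\le\frac1{2\rho}\int\Bigl|\nabla\log\frac\mu\nu\Bigr|^2d\mu
$$
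whenever $\log(\mu/\nu)$ is smooth. It satisfies a *transportation-cost inequality* with constant $\rho$ if $W^2(\mu,\nu)\le\frac2\rho D(\mu\Vert\nu)$ for all $\mu$.

**Otto and Villani's theorem** ([2]; in this generality, [3]). *For a density on $\mathbb R^m$, the logarithmic Sobolev inequality with constant $\rho$ implies the transportation-cost inequality with constant $\rho$.*

Otto and Reznikoff [4] deduced a logarithmic Sobolev inequality for $q=e^{-V}$ from such inequalities for its conditional distributions, assuming that the mixed derivatives of $V$ are small. Marton [1] weakened their condition and obtained the stronger conclusion displayed in the abstract. She differentiates both sides along the Fokker–Planck flow, and applies Otto and Villani's theorem to the conditional distributions. To show that the flow converges in entropy, she first proves a logarithmic Sobolev inequality with a worse constant, by a contraction estimate for the Gibbs sampler and an induction on $n$. We know of no other proof of her theorem in its full generality.

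Inequalities of the same form are known under other hypotheses. Caputo and Salez [5] derive them from contraction properties in the $L^1$ and $L^\infty$ Wasserstein distances. The work closest to ours is that of Ascolani, Lavenant and Zanella [6], extended to unequal weights by Power [7]. There $V$ is strongly convex and, up to a separable convex term, has blockwise Lipschitz gradient. Marton's theorem assumes neither property.

From [6] we take the plan of treating potential and entropy separately, and the observation that entropy splits into one-block terms along a triangular transport ([6], Section 5.3). The sequential coupling itself goes back to Rosenblatt [8] and Knothe [9]. It was brought to transportation-cost inequalities by Marton and by Talagrand; see [10], [11].

Our main additional step is to note that each stage of this coupling *stays optimal when we also condition on the later blocks of one of the two sequences*. Its cost can therefore be bounded through the conditional distributions of $q$, and this bound takes the place of convexity. We also obtain the splitting of entropy from data processing rather than from Jacobians, so no regularity of transport maps is involved.

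## 2. Statement of the results

Fix a density $q=e^{-V}$ on $\mathbb R^N$, with $V$ twice differentiable.

**Notation.**

- $(I_k,\ 1\le k\le n)$ is a partition of $\{1,\dots,N\}$ into blocks.
- $x^{(k)}=(x_i:i\in I_k)$ and $\bar x^{(k)}=(x_i:i\notin I_k)$. The point $(\bar x^{(k)},\xi^{(k)})$ is $x$ with its $k$-th block replaced by $\xi^{(k)}$.
- $\nabla^{(k)}$ is the gradient in the $k$-th block, and $V_{i,j}=\partial_i\partial_jV$.
- $\bar q^{(k)}$ is the marginal density of $\bar x^{(k)}$ under $q$, and $Q^{(k)}(x^{(k)}|\bar x^{(k)})=q(x)/\bar q^{(k)}(\bar x^{(k)})$.
- $p=\mathcal L(Y)$ is a probability measure on $\mathbb R^N$, and $p^{(k)}(\cdot|\bar Y^{(k)})=\mathcal L(Y^{(k)}|\bar Y^{(k)})$.
- $D_k(p)=\mathbb E\,D\bigl(p^{(k)}(\cdot|\bar Y^{(k)})\,\Vert\,Q^{(k)}(\cdot|\bar Y^{(k)})\bigr)$.

The kernels $Q^{(k)}$ and $p^{(k)}$ are the *local specifications* of $q$ and $p$. Let $\rho,\rho_1,\dots,\rho_n$ be numbers with $0<\rho\le\min_k\rho_k$.

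**Assumption A.** For all $k$ and $x$, the density $Q^{(k)}(\cdot|\bar x^{(k)})$ satisfies a transportation-cost inequality with constant $\rho_k$.

**Assumption B.** For all $x,\xi,u\in\mathbb R^N$,
$$
\sum_{k\ne\ell}\ \sum_{i\in I_k,\,j\in I_\ell}u_i\,V_{i,j}(\bar x^{(\ell)},\xi^{(\ell)})\,u_j\ \ge\ -\sum_{k=1}^n(\rho_k-\rho)\,|u^{(k)}|^2. \tag{2.1}
$$

**Theorem 1.** *Under Assumptions A and B, every probability measure $p$ on $\mathbb R^N$ satisfies*
$$
D(p\Vert q)\le\frac1\rho\sum_{k=1}^n\rho_k\,D_k(p). \tag{2.2}
$$

The consequences drawn in [1] follow by the arguments given there.

**Theorem 2.** *Suppose that each $Q^{(k)}(\cdot|\bar x^{(k)})$ satisfies a logarithmic Sobolev inequality with constant $\rho_k$, and that Assumption B holds. Then $q$ satisfies a logarithmic Sobolev inequality, and hence a transportation-cost inequality, with constant $\rho$.*

Indeed, Assumption A holds by Otto and Villani's theorem. It remains to insert $\rho_kD_k(p)\le\frac12\mathbb E|\nabla^{(k)}\log(p/q)(Y)|^2$ into (2.2).

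**Corollary to Theorem 1.** *Let $\Gamma_k$ be the Markov kernel that resamples the $k$-th block from $Q^{(k)}$. Put $R=\sum_k\rho_k$ and $\Gamma=\sum_k(\rho_k/R)\Gamma_k$. If Assumptions A and B hold and $D(p\Vert q)<\infty$, then*
$$
D(p\Gamma\Vert q)\le(1-\rho/R)\,D(p\Vert q).
$$

This follows from (2.2), the convexity of relative entropy, and the chain rule $D(p\Gamma_k\Vert q)=D(p\Vert q)-D_k(p)$.

We now check that Theorem 1 contains Theorem 1 of [1]. For $0\le\sigma<\min_k\rho_k$, let $A^\sigma(x,\xi)$ be the matrix with zero diagonal blocks and with entries
$$
\frac{V_{i,j}(\bar x^{(\ell)},\xi^{(\ell)})}{\sqrt{\rho_k-\sigma}\,\sqrt{\rho_\ell-\sigma}},\qquad i\in I_k,\quad j\in I_\ell,\quad k\ne\ell .
$$
Marton proves (2.2), for $0<\rho<\min_k\rho_k$, under three hypotheses:

1. Each $Q^{(k)}(\cdot|\bar x^{(k)})$ satisfies a logarithmic Sobolev inequality with constant $\rho_k$.
2. The diagonal blocks of the Hessian of $V$ are bounded from below.
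3. $\sup_{x,\xi}\Vert A^0(x,\xi)\Vert<1$ and $\sup_{x,\xi}\Vert A^\rho(x,\xi)\Vert\le1$.

The first gives Assumption A, by Otto and Villani's theorem. The third gives $w\cdot A^\rho(x,\xi)w\ge-|w|^2$ for all $w$, and the choice $w^{(k)}=\sqrt{\rho_k-\rho}\;u^{(k)}$ turns this into (2.1). The second hypothesis and the bound on $A^0$ are not needed.

**Remark.** With one-dimensional blocks, (2.2) is sharp for every Gaussian density. Let $V(x)=\frac12x\cdot Mx+\text{const}$ and $\rho_k=M_{k,k}$. Then (2.1) holds with $\rho$ equal to the least eigenvalue of $M$. Let $p$ be the translate of $q$ by a corresponding eigenvector $v$. Then $D(p\Vert q)=\rho|v|^2/2$ and $\rho_kD_k(p)=\rho^2v_k^2/2$, so (2.2) is an equality. (The Gaussian inequality is also contained in [7].)

**Example.** Take one-dimensional blocks, a bounded smooth function $\psi$, and
$$
V(x)=\sum_k\Bigl(\frac{x_k^2}2+\psi(x_k)\Bigr)+c\sum_{k<\ell}x_kx_\ell+\text{const}.
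$$
This $V$ need not be convex. By the Holley–Stroock perturbation lemma [12], the local specifications satisfy logarithmic Sobolev inequalities with constant $\rho_0=e^{\inf\psi-\sup\psi}$. For $0<c<\rho_0$, Assumption B holds with $\rho=\rho_0-c$ for every $n$. Hypothesis 3 would require $(n-1)c<\rho_0$.

## 3. Proof of Theorem 1

We couple $p$ with a truncation $r$ of $q$, and bound $D(p\Vert q)-D(r\Vert q)$ by a sum in which only one block changes at a time.

Call a density *tame* if it is bounded and has compact support. The following lemma serves only to keep all quantities finite. It is proved in Section 4.

**Approximation Lemma.** *If (2.2) holds for all tame densities $p$, then it holds for all probability measures $p$.*

**Notation.** $H$ denotes differential entropy, and $I(\,\cdot\,;\cdot\,|\,\cdot\,)$ denotes conditional mutual information. We write $y^{<k}=(y^{(1)},\dots,y^{(k-1)})$ and $y^{>k}=(y^{(k+1)},\dots,y^{(n)})$.

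For tame densities $p=\mathcal L(Y)$ and $r=\mathcal L(Z)$ we have
$$
D(p\Vert q)-D(r\Vert q)=\mathbb E\bigl[V(Y)-V(Z)\bigr]+H(Z)-H(Y), \tag{3.1}
$$
and all terms are finite. The next two propositions bound the two differences on the right.

**Proposition 1.** *Under Assumption B, for all $y,z\in\mathbb R^N$,*
$$
V(y)-V(z)\le\sum_{k=1}^n\Bigl[V(y)-V(\bar y^{(k)},z^{(k)})+\frac{\rho_k-\rho}2\,|y^{(k)}-z^{(k)}|^2\Bigr]. \tag{3.2}
$$

**Proposition 2.** *Any two tame densities $p$ and $r$ have a coupling $\mathcal L(Y,Z)$ with the following properties. Put $S_k=(\bar Y^{(k)},Z^{<k})$ and $\mu_k=\mathcal L(Z^{(k)}|S_k)$. Then*
$$
\mathbb E|Y^{(k)}-Z^{(k)}|^2=\mathbb E\,W^2\bigl(p^{(k)}(\cdot|\bar Y^{(k)}),\,\mu_k\bigr)\qquad\text{for every }k, \tag{3.3}
$$
*and*
$$
H(Z)-H(Y)\le\sum_{k=1}^n\Bigl[H(Z^{(k)}|S_k)-H(Y^{(k)}|\bar Y^{(k)})\Bigr], \tag{3.4}
$$
*where all the entropies are finite.*

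**Proof of Theorem 1.** Let $p$ and $r$ be tame, and couple them as in Proposition 2. Define $a_k,b_k\ge0$ by
$$
a_k^2=D_k(p),\qquad b_k^2=\mathbb E\,D\bigl(\mu_k\,\Vert\,Q^{(k)}(\cdot|\bar Y^{(k)})\bigr).
$$
Since $-\log Q^{(k)}=V+\log\bar q^{(k)}$, and $\bar Y^{(k)}$ is part of $S_k$,
$$
\begin{aligned}
a_k^2&=-H(Y^{(k)}|\bar Y^{(k)})+\mathbb E\,V(Y)+\mathbb E\log\bar q^{(k)}(\bar Y^{(k)}),\\
b_k^2&=-H(Z^{(k)}|S_k)+\mathbb E\,V(\bar Y^{(k)},Z^{(k)})+\mathbb E\log\bar q^{(k)}(\bar Y^{(k)}).
\end{aligned}
$$
The common last term is finite, because $\bar Y^{(k)}$ has a tame density, while $\bar q^{(k)}$ is integrable and bounded away from $0$ on compact sets. Inserting (3.2) and (3.4) into (3.1) therefore gives
$$
D(p\Vert q)-D(r\Vert q)\le\sum_{k=1}^n\Bigl[a_k^2-b_k^2+\frac{\rho_k-\rho}2\,\mathbb E|Y^{(k)}-Z^{(k)}|^2\Bigr]. \tag{3.5}
$$

In (3.3), apply the triangle inequality for $W$ with $Q^{(k)}(\cdot|\bar Y^{(k)})$ as the intermediate point. Assumption A and Minkowski's inequality yield
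$$
\mathbb E|Y^{(k)}-Z^{(k)}|^2\le\frac2{\rho_k}(a_k+b_k)^2 .
$$
Hence the $k$-th term of (3.5) is at most
$$
a_k^2-b_k^2+\Bigl(1-\frac\rho{\rho_k}\Bigr)(a_k+b_k)^2
=2a_k(a_k+b_k)-\frac\rho{\rho_k}(a_k+b_k)^2
\le\frac{\rho_k}\rho\,a_k^2 .
$$
We have shown that
$$
D(p\Vert q)\le D(r\Vert q)+\frac1\rho\sum_{k=1}^n\rho_kD_k(p).
$$
Let $r$ be $q$ conditioned on the ball $B_m=\{|x|\le m\}$. It is tame, and $D(r\Vert q)=-\log q(B_m)\to0$ as $m\to\infty$. This proves (2.2) for tame $p$, and the Approximation Lemma gives the general case. ∎

**Proof of Proposition 1.** We use the two-parameter interpolation of [1], (4.13)–(4.15), on a triangle instead of a square. Put $u=z-y$, $x_t=y+tu$ and $c=\sum_k(\rho_k-\rho)|u^{(k)}|^2$, and let
$$
g(s,t)=\sum_{\ell=1}^nu^{(\ell)}\cdot\nabla^{(\ell)}V\bigl(\bar x_s^{(\ell)},x_t^{(\ell)}\bigr).
$$
Then
$$
\int_0^1g(t,t)\,dt=V(z)-V(y),\qquad
\int_0^1g(0,t)\,dt=\sum_{\ell=1}^n\bigl[V(\bar y^{(\ell)},z^{(\ell)})-V(y)\bigr].
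$$
The derivative $\partial_sg(s,t)$ is the left side of (2.1) at $x=x_s$, $\xi=x_t$, so it is at least $-c$. Thus $g(t,t)\ge g(0,t)-ct$ for $0\le t\le1$. Integrating over $t$ gives (3.2). ∎

For Proposition 2 we need two textbook facts about compactly supported probability measures on $\mathbb R^m$.

- **(O1)** Optimal couplings exist. If the two marginals depend measurably on a parameter, an optimal coupling can be chosen measurably in that parameter ([13], Corollary 5.22).
- **(O2)** If $\pi$ is an optimal coupling, then every probability measure concentrated on the support of $\pi$ is an optimal coupling of its own marginals. Indeed, a coupling is optimal exactly when its support is cyclically monotone ([13], Theorem 5.10), and this property passes to subsets.

**Proof of Proposition 2.** Write $p(\cdot|y^{<k})$ and $r(\cdot|z^{<k})$ for the conditional laws of the $k$-th block given the earlier blocks, under $p$ and $r$ respectively. We generate the pairs $(Y^{(k)},Z^{(k)})$ in the order $k=1,\dots,n$. Given the past $T_k=(Y^{<k},Z^{<k})$, draw the $k$-th pair from an optimal coupling $\pi_k(\cdot|T_k)$ of $p(\cdot|Y^{<k})$ and $r(\cdot|Z^{<k})$, chosen by (O1). Thus
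$$
\mathcal L(Y^{(k)}|T_k)=p(\cdot|Y^{<k}),\qquad\mathcal L(Z^{(k)}|T_k)=r(\cdot|Z^{<k}), \tag{3.6}
$$
and so $\mathcal L(Y)=p$ and $\mathcal L(Z)=r$. Note that $S_k=(T_k,Y^{>k})$.

Apply the first identity in (3.6) with the indices $k,\dots,n$. It shows that the law of $(Y^{(k)},Y^{>k})$ given $T_k$ depends only on $Y^{<k}$. In other words,
$$
(Y^{(k)},Y^{>k})\ \text{ and }\ Z^{<k}\ \text{ are conditionally independent given }Y^{<k}. \tag{3.7}
$$
In particular,
$$
\mathcal L(Y^{(k)}|S_k)=p^{(k)}(\cdot|\bar Y^{(k)}). \tag{3.8}
$$

*Proof of (3.3).* Averaging $\mathcal L(Y^{(k)},Z^{(k)}|S_k)$ over $Y^{>k}$, with $T_k$ fixed, gives $\pi_k(\cdot|T_k)$. So this conditional law is almost surely concentrated on the support of $\pi_k(\cdot|T_k)$. By (O2) it is an optimal coupling of its marginals. By (3.8) these marginals are $p^{(k)}(\cdot|\bar Y^{(k)})$ and $\mu_k$. Taking the expectation of its cost gives (3.3).

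*Proof of (3.4).* By (3.7) with $k+1$ in place of $k$, the sequence $Z^{(k)}\to Y^{(k)}\to Y^{>k}$ is a Markov chain given $T_k$. (For $k=n$ this is trivial.) The data processing inequality gives
$$
I(Z^{(k)};Y^{>k}|T_k)\le I(Y^{(k)};Y^{>k}|T_k). \tag{3.9}
$$
Marginals of tame densities are tame, and tame densities have finite entropy. By (3.6) and (3.8), the entropies $H(Y^{(k)}|T_k)$, $H(Z^{(k)}|T_k)$ and $H(Y^{(k)}|S_k)=H(Y^{(k)}|\bar Y^{(k)})$ are therefore finite. Hence the right side of (3.9) is finite, and so is the left side. It follows that $\mu_k$ almost surely has a density and that $H(Z^{(k)}|S_k)$ is finite. Now (3.9) reads
$$
H(Z^{(k)}|T_k)-H(Z^{(k)}|S_k)\le H(Y^{(k)}|T_k)-H(Y^{(k)}|\bar Y^{(k)}).
$$
By (3.6) and the chain rule, $\sum_kH(Z^{(k)}|T_k)=H(Z)$ and $\sum_kH(Y^{(k)}|T_k)=H(Y)$. Summing over $k$ gives (3.4). ∎

## 4. Proof of the Approximation Lemma

Let $p=\mathcal L(Y)$ be any probability measure. We may assume that every $D_k(p)$ is finite, since otherwise (2.2) is trivial. Then $p^{(k)}(\cdot|\bar Y^{(k)})$ is almost surely absolutely continuous, and so is its average $\mathcal L(Y^{(k)}|Y^{<k})$. As this holds for every $k$, the measure $p$ has a density.

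Put $E_m=\{y:|y|\le m,\ p(y)\le m\}$ and $\alpha_m=p(E_m)$, so that $\alpha_m\uparrow1$. For large $m$, the density $p_m=\mathbf 1_{E_m}\,p/\alpha_m$ is defined and tame. Fix $k$, and let $\beta_m=\Pr(Y\in E_m|\bar Y^{(k)})$, so that $\beta_m\uparrow1$ almost surely. The $k$-th local specification of $p_m$ is $\mathbf 1_{E_m}\,p^{(k)}/\beta_m$. Consequently
$$
\begin{aligned}
\alpha_mD(p_m\Vert q)&=\mathbb E\Bigl[\mathbf 1_{E_m}(Y)\log\frac{p(Y)}{q(Y)}\Bigr]-\alpha_m\log\alpha_m,\\
\alpha_mD_k(p_m)&=\mathbb E\Bigl[\mathbf 1_{E_m}(Y)\log\frac{p^{(k)}(Y^{(k)}|\bar Y^{(k)})}{Q^{(k)}(Y^{(k)}|\bar Y^{(k)})}\Bigr]-\mathbb E\bigl[\beta_m\log\beta_m\bigr].
\end{aligned}
$$
In each line the last term tends to $0$, by bounded convergence. The logarithm in the first term has an integrable negative part, since $t\log t\ge-1/e$. Monotone convergence, applied to the positive and negative parts separately, gives
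$$
D(p_m\Vert q)\to D(p\Vert q)\in[0,\infty],\qquad D_k(p_m)\to D_k(p).
$$
So (2.2) passes from $p_m$ to $p$. ∎
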